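\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\cay}{Cay}
\DeclareMathOperator{\girth}{girth}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\sym}{Sym}
\DeclareMathOperator{\alt}{Alt}
\DeclareMathOperator{\var}{Var}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cleq}{\preceq}
\newcommand{\cgeq}{\succeq}

\title[Girth of random Cayley graphs of symmetric groups]{Random Cayley graphs of symmetric groups do not have logarithmic girth}
\author{Claude}
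\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Gamburd, Hoory, Shahshahani, Shalev, and Vir\'ag conjectured that the Cayley graph of $\sym(n)$ with respect to a fixed number of random elements has girth of order $\log|\sym(n)|\sim n\log n$. We disprove this by showing that the expected girth is $O(n)$. It follows that the diameter-to-girth ratio of these graphs is unbounded.

We also show that, with probability tending to 1, the girth is at least a constant multiple of $\sqrt{n}\log n$. The best lower bound previously proved had order $n^{1/3}$. Both results hold for alternating groups as well.
\end{abstract}
\maketitle

\section{Introduction}
Let $\sigma=(\sigma_1,\dots,\sigma_d)$ be a tuple of $d\geq 2$ permutations of $[n]:=\{1,\dots,n\}$. It defines a right action of the free group $F_d$ on $[n]$. Write $\girth(\sigma)$ for the length of a shortest nontrivial element of $F_d$ that acts trivially. This is the girth of the $2d$--valent Cayley graph $\cay(\langle\sigma\rangle,\sigma)$.

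Comparing a ball in $F_d$ with the order of $\sym(n)$ gives the Moore bound $\girth(\sigma)=O(n\log n)$. A family of graphs of fixed valence has \emph{logarithmic girth} if its girth is at least a constant times the logarithm of the number of vertices. For symmetric groups this means that the Moore bound is attained up to a constant factor.

A natural explicit candidate is Biggs's construction from colored trees \cite{Big98}. Cashen \cite{Cas} proved that it produces symmetric and alternating groups, and that its girth is at most $2n$. The other natural candidate is a random tuple. Gamburd, Hoory, Shahshahani, Shalev, and Vir\'ag \cite{GHSSV} proved that random generators give logarithmic girth in simple groups of Lie type of bounded rank, and they conjectured the same for $\sym(n)$. In Eberhard's formulation \cite{Ebe}, the conjecture is that $\girth(\sigma)=\Omega(n\log n)$ with probability tending to 1.

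We show that the conjecture is false. Fixing $k$ given points by the pigeonhole principle takes a word of length about $k\log n$, whereas a $k$--cycle of a generator is fixed by a word of length $k$. A random permutation has most of its points on a few long cycles, and we combine the corresponding powers into a relation without giving back the logarithm.

We also improve the lower bound. For this we follow the path of each point under a word of length about $\sqrt n\log n$, and show that most of these paths are nearly embedded. There are three kinds of closed subpath to control:
\begin{enumerate}
\item Short ones, which we count one scale at a time.
\item Long ones with a repetitive label, for which there are few possible labels.
\item The remaining long ones, which overlap so little that they impose many independent conditions on $\sigma$.
\end{enumerate}
The two arguments are completed in Section~\ref{sec:main}.

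\begin{maintheorem}
Fix $d\geq 2$, and let $\sigma$ be uniformly distributed in $\sym(n)^d$ or in $\alt(n)^d$.
\begin{enumerate}
\item There is an absolute constant $K$ such that $\E(\girth(\sigma))\leq Kn$.
\item With probability tending to $1$ as $n\to\infty$:
\[\girth(\sigma)\geq\frac{\sqrt{n}\,\log n}{200\sqrt{\log (2d)}}\]
\end{enumerate}
\end{maintheorem}

In particular, for every $c>0$ the probability that $\girth(\sigma)\geq cn\log n$ tends to 0. Part (1) uses only the randomness of $\sigma_1$. The other generators can be arbitrary, and can even be chosen after $\sigma_1$.

\subsection{Comparison to other results}
As far as we know, part (1) is the first improvement on the order of the Moore bound for random generators of $\sym(n)$. Lower bounds have a longer history.

\subsection*{Lower bounds for the girth}
A lower bound of order $\sqrt{n\log n}$ is stated in \cite[Theorem~3]{GHSSV}. Eberhard \cite{Ebe} found a gap in the proof and established a bound of order $n^{1/3}$. Liebeck and Shalev \cite{LS} observed that the original argument is valid for positive words, so that it gives $\sqrt{n\log n}$ for the directed girth. Part (2) exceeds the bound stated in \cite{GHSSV}, and the directed bound, by a factor of order $\sqrt{\log n}$. It is explained in \cite[Section~3]{GHSSV} that a union bound treating all words alike cannot get past $\sqrt{n\log n}$, because of powers. This is why we handle repetitive labels separately.

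Like these authors, we reveal the permutations one edge at a time, as in Broder and Shamir \cite{BS}. The difficulty identified in \cite{Ebe} is that a path can close up along edges that have already been revealed. We avoid it by counting only closed paths that traverse some edge exactly once, and revealing that edge last.

\subsection*{Laws and diameter}
Edges traversed exactly once also underlie lower bounds for the length of laws of $\sym(n)$, in work of Buskin \cite{Bus} and of Beker, Mili\'cevi\'c, and Mrazovi\'c \cite{BMM}. Taking powers to kill long cycles is a standard step in bounding diameters and constructing laws, and so is the use of iterated commutators. See Babai and Hayes \cite{BH} and Kozma and Thom \cite{KT}. What we add is Lemma~\ref{lem:merge}, which merges two fixed sets at a cost governed by the indices of their setwise stabilizers, rather than their pointwise stabilizers.

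\subsection*{Diameter-to-girth ratio}
Arzhantseva and Biswas \cite{AB} constructed Cayley graphs of special linear groups, in each fixed dimension, with bounded diameter-to-girth ratio. Liebeck and Shalev \cite[Proposition~3]{LS} showed that random Cayley graphs of simple groups of Lie type of bounded rank have the same property. Corollary~\ref{cor:dg} shows that this fails for alternating groups. Proposition~\ref{prop:biggs} extends Cashen's negative result for Biggs trees \cite[Proposition~6.1]{Cas} to arbitrary connected colored graphs of bounded cycle rank.

\subsection{Notation}
Logarithms are natural unless a base is shown. We write $f\cleq g$, or $g\cgeq f$, if $f\leq Ag$ for all large $n$, where $A$ depends only on $d$. An event holds \emph{with high probability} if its probability tends to 1 as $n\to\infty$. All words are freely reduced, $|w|$ is the length of $w$, and $x.w$ is the image of the point $x$ under $w$. Our commutator convention is $[u,v]:=uvu^{-1}v^{-1}$. Intervals are intervals of integers.

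\section{Relations from long cycles}\label{sec:upper}
If $a\in\sym(n)$ has cycles $O_1,\dots,O_r$, including fixed points, define:
\[X(a):=\sum_{i=1}^r\left(\frac{|O_i|}{n}\right)^{1/4}\]

\begin{theorem}\label{thm:upper}
For all $a,b\in\sym(n)$ we have $\girth(a,b)\leq 452\,nX(a)^3$. In particular, if $a$ has $r$ cycles then $\girth(a,b)\leq 452\,r^{9/4}n$.
\end{theorem}

Let $F_2$ act on $[n]$ through $(a,b)$. We use two standard facts about free groups. The centralizer of a nontrivial element is cyclic and malnormal, and commuting nontrivial elements have the same centralizer.

\begin{lemma}\label{lem:pigeonhole}
Let $H\leq F_2$ have index at most $m$, and let $1\neq g\in F_2$. There is $h\in H$ that does not commute with $g$ and satisfies $|h|\leq 3\log m+8$.
\end{lemma}
\begin{proof}
Let $\rho:=\lceil\log_2m\rceil+3$. The ball of radius $\rho$ in $F_2$ has at least $3^\rho$ elements, and $3^\rho/m\geq 8(3/2)^\rho>4\rho+1$. Thus some right coset of $H$ contains more than $4\rho+1$ elements of this ball. Multiplying them on the right by the inverse of one of them gives more than $4\rho+1$ elements of $H$ of length at most $2\rho\leq 3\log m+8$. The centralizer of $g$ is a cyclic group $\langle z\rangle$, and $|z^j|\geq|j|$, so it contains at most $4\rho+1$ of them.
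\end{proof}

For nonempty $A\subset[n]$, let $\mu(A)$ be the length of a shortest nontrivial word that fixes every point of $A$, so that $\mu([n])=\girth(a,b)$. Let $\phi(A):=n^{1/4}|A|^{3/4}$. Then $\phi(A)\geq|A|$ and $\phi(A\cup B)\leq\phi(A)+\phi(B)$. Since $\log(ex)\leq 4x^{1/4}$ for $x\geq 1$, we also have:
\begin{equation}\label{eq:binomial}
\log\binom{n}{|A|}\leq|A|\log\frac{en}{|A|}\leq 4\phi(A)
\end{equation}

\begin{lemma}\label{lem:merge}
For nonempty $A,B\subset[n]$:
\[\mu(A\cup B)\leq 4\bigl(\mu(A)+\mu(B)\bigr)+336\bigl(\phi(A)+\phi(B)\bigr)\]
\end{lemma}
\begin{proof}
Let $u$ and $v$ be words realizing $\mu(A)$ and $\mu(B)$. Let $H\leq F_2$ be the subgroup that preserves each of the four sets $A$, $B$, $A.v$, and $B.u$. Its index is at most $\binom{n}{|A|}^2\binom{n}{|B|}^2$. By \eqref{eq:binomial}, the elements of $H$ supplied by Lemma~\ref{lem:pigeonhole} have length at most $D:=28(\phi(A)+\phi(B))$.

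Choose such an element $h_1$ not commuting with $u$, and set $u':=[u,h_1]\neq 1$. Since $u$ fixes $A$ pointwise and $h_1$ preserves $A$, the word $u'$ fixes $A$ pointwise. It also preserves $B$, because:
\[B.uh_1u^{-1}h_1^{-1}=B.uu^{-1}h_1^{-1}=B\]
In the same way we obtain $v':=[v,h_2]\neq 1$, which fixes $B$ pointwise and preserves $A$.

If $u'$ and $v'$ do not commute, let $h_3:=1$. Otherwise choose $h_3\in H$, of length at most $D$, not commuting with $v'$. Set $v'':=h_3v'h_3^{-1}$. This word still fixes $B$ pointwise and preserves $A$. It does not commute with $u'$. In the second case this follows from malnormality of the common centralizer of $u'$ and $v'$.

Both $u'$ and $v''$ preserve $A$ and $B$, and on each of these sets one of the two acts trivially. Therefore the nontrivial element $[u',v'']$ fixes $A\cup B$ pointwise. Its length is at most $2(2|u|+2D)+2(2|v|+4D)=4(|u|+|v|)+12D$.
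\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $\kappa(A):=\mu(A)+112\phi(A)$. Lemma~\ref{lem:merge} and subadditivity of $\phi$ give:
\begin{equation}\label{eq:kappa}
\kappa(A\cup B)\leq 4\bigl(\kappa(A)+\kappa(B)\bigr)
\end{equation}
Write $x_i:=(|O_i|/n)^{1/4}$ and $X:=X(a)=\sum_i x_i$. The word $a^{|O_i|}$ fixes $O_i$ pointwise, so $\kappa(O_i)\leq 113\phi(O_i)=113nx_i^3$.

Let $e_i:=\lceil\log_2(X/x_i)\rceil$. Then $\sum_i2^{-e_i}\leq 1$. By Kraft's criterion there is a rooted binary tree with leaves $1,\dots,r$ in which leaf $i$ has depth at most $e_i$. Assign to each vertex of the tree the union of the sets $O_i$ over the leaves descending from it. Applying \eqref{eq:kappa} at every vertex with two children gives:
\[\girth(a,b)\leq\kappa([n])\leq\sum_{i=1}^r4^{e_i}\kappa(O_i)\leq\sum_{i=1}^r\frac{4X^2}{x_i^2}\cdot 113nx_i^3=452\,nX^3\]
The second claim follows because $X\leq r^{3/4}$, by H\"older's inequality.
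\end{proof}

A random permutation has about $\log n$ cycles, but the short ones contribute little to $X$.

\begin{lemma}\label{lem:moment}
If $a$ is uniformly distributed in $\sym(n)$ then $\E(e^{X(a)})\leq e^7$.
\end{lemma}
\begin{proof}
Let $f(k):=\exp((k/n)^{1/4})-1$, which is at most $(e-1)(k/n)^{1/4}$ for $k\leq n$. Then $e^{X(a)}=\prod_i(1+f(|O_i|))$. The expected number of ordered $j$--tuples of distinct cycles of $a$ with lengths $k_1,\dots,k_j$ is $1/(k_1\cdots k_j)$ if $k_1+\dots+k_j\leq n$, and is zero otherwise. Expanding the product gives:
\[\E(e^{X(a)})\leq\sum_{j\geq 0}\frac{1}{j!}\left(\sum_{k=1}^n\frac{f(k)}{k}\right)^j\leq\exp\left(\frac{e-1}{n^{1/4}}\sum_{k=1}^nk^{-3/4}\right)\leq e^{4(e-1)}<e^7\qedhere\]
\end{proof}

\section{Counting loops}\label{sec:loops}
In this section and the next, $d$ is fixed, $n$ is sufficiently large in terms of $d$, and $\sigma$ is uniformly distributed in $\sym(n)^d$. We use the following parameters, listed in decreasing order:
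\begin{gather*}
L:=\left\lfloor\frac{\sqrt n\,\log n}{100\sqrt{\log(2d)}}\right\rfloor\qquad
S:=\left\lceil\frac{\sqrt n}{\log^4n}\right\rceil\qquad
R:=\left\lceil\frac{\sqrt n}{\log^{14}n}\right\rceil\\
T:=\lceil n^{1/4}\rceil\qquad
\lambda:=\lceil n^{1/10}\rceil
\end{gather*}

The \emph{Schreier graph} of $\sigma$ has vertex set $[n]$, and one edge from $x$ to $x.\sigma_j$ for each pair $(x,j)$. A word $w=w_1\cdots w_\ell$ and a starting point $x$ determine a path $\gamma$ in this graph with $\gamma(i)=x.w_1\cdots w_i$ at each \emph{time} $i\in[0,\ell]$. Following \cite{Cas}, we call $\gamma$ a \emph{track} of $w$. Its $i$th \emph{step} goes from $\gamma(i-1)$ to $\gamma(i)$. Since the letters act by permutations, for each fixed $i$ every vertex is $\gamma(i)$ for exactly one track, and every edge is used by the $i$th step of at most one track.

A \emph{loop} of $w$ is a triple $(y,p,q)$ with $0\leq p<q\leq\ell$ and $y.w_{p+1}\cdots w_q=y$. We view it as a closed subpath, of length $q-p$, of the unique track with $\gamma(p)=y$. A step of a loop is \emph{single} if no other step of that loop uses the same edge, in either direction.

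\begin{definition}\label{def:fresh}
Let $|w|=\ell$ and $\eta>0$. A sequence $\Lambda_1,\dots,\Lambda_k$ of loops of $w$ is \emph{$\eta$--fresh} if:
\begin{enumerate}
\item Each $\Lambda_j$ has at least $\eta\ell$ single steps whose edges are not used by any of $\Lambda_1,\dots,\Lambda_{j-1}$.\label{item:new}
\item At least $\eta n$ vertices lie on none of the loops.
\end{enumerate}
Let $\Phi(w,k,\eta)$ be the number of such sequences.
\end{definition}

\begin{lemma}\label{lem:first_moment}
For a fixed word $w$ of length $\ell\geq 1$ we have $\E(\Phi(w,k,\eta))\leq(\ell/\eta)^{2k}$.
\end{lemma}
\begin{proof}
A \emph{marking} of an $\eta$--fresh sequence is a choice, in each loop, of one step as in Definition~\ref{def:fresh}\eqref{item:new}. Every $\eta$--fresh sequence has at least $(\eta\ell)^k$ markings. A marked sequence is described by data $(y_j,p_j,q_j,i_j)_{j\leq k}$ with $p_j<i_j\leq q_j$, and there are at most $(n\ell^3)^k$ choices of such data. It suffices to show that each choice describes a marked $\eta$--fresh sequence with probability at most $(\eta n)^{-k}$.

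Fix the data, and reveal edges of the Schreier graph in $k$ stages. At stage $j$, write $(y,p,q,i)$ for $(y_j,p_j,q_j,i_j)$. Reveal the path from $y$ labeled $w_{p+1}\cdots w_{i-1}$, and call its endpoint $z$. Next reveal the path from $y$ labeled $(w_{i+1}\cdots w_q)^{-1}$, and call its endpoint $z'$.

If the data describe a marked $\eta$--fresh sequence, then each edge revealed so far belongs to an earlier loop or to an unmarked step of the current loop. In that case the edge from $z$ to $z.w_i$ has not been revealed, and at least $\eta n$ vertices meet no revealed edge. Stop if either of these two conditions fails. Otherwise, conditional on everything revealed, $z.w_i$ is uniformly distributed on a set of at least $\eta n$ vertices. Reveal it, and stop unless it equals $z'$. Each stage is completed with conditional probability at most $1/(\eta n)$, and data describing a marked $\eta$--fresh sequence complete all $k$ stages.
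\end{proof}

As long as the loops cover only a small part of the graph, fresh sequences can be found greedily.

\begin{lemma}\label{lem:greedy}
Fix a word $w$ of length $\ell\geq 1$, numbers $M,m>0$ and $0<\eta\leq 1/2$, and a positive integer $k$ with $k\ell\leq\eta M/2$. Consider the event that at least $M$ tracks of $w$ each contain at least $m$ loops having at least $2\eta\ell$ single steps. Its probability is at most:
\[\left(\frac{2\ell^2}{\eta^2Mm}\right)^k\]
\end{lemma}
\begin{proof}
Suppose the event occurs, so that $M\leq n$, and suppose fewer than $k$ loops have been chosen. They use at most $k\ell$ edges, and these edges account for at most $k\ell^2$ steps among all tracks. Thus at most $k\ell/\eta\leq M/2$ tracks have $\eta\ell$ or more steps on these edges. The other tracks provide at least $Mm/2$ choices of a next loop satisfying Definition~\ref{def:fresh}\eqref{item:new}. The second condition of the definition is automatic, since $k$ loops contain at most $k\ell\leq n/4$ vertices. Hence $\Phi(w,k,\eta)\geq(Mm/2)^k$. Apply Lemma~\ref{lem:first_moment} and Markov's inequality.
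\end{proof}

Call a loop \emph{short} if its length is at most $S$.

\begin{proposition}\label{prop:short}
With high probability, for every word $w$ the number of tracks of $w$ that contain a short loop is at most $100|w|\sqrt n/\log^2n$.
\end{proposition}
\begin{proof}
Let $k:=\lceil S\log n\rceil$. For a word $u$ of length $1\leq\ell\leq 3S$, apply Lemma~\ref{lem:greedy} with $\eta=1/6$, $m=1$, and $M=12k\ell$. The resulting probability is at most $(6\ell/k)^k\leq e^{-k}$. There are at most $(2d+1)^{3S}=e^{o(k)}$ such words. So, with high probability, every such $u$ has fewer than $12k|u|$ tracks that contain a loop with at least $|u|/3$ single steps. Assume this holds.

Suppose a track of $w$ contains a short loop, and let $(y,p,q)$ be a shortest loop in that track. It is an embedded cycle, and $w$ is reduced, so all of its steps are single. Let $r\leq S$ be the power of 2 with $r\leq q-p<2r$, and let $j:=\lfloor p/r\rfloor$. Then $[p,q]$ lies in the window $[jr,(j+3)r]\cap[0,|w|]$, and occupies at least a third of its length.

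For a given $r$ there are at most $|w|/r$ possible windows, because $(j+1)r\leq q\leq|w|$. Restriction to a window is a bijection from the tracks of $w$ to the tracks of the corresponding subword, so each window accounts for at most $36kr$ tracks. Summing over windows and over $r$ gives at most $36k|w|(1+\log_2S)$ tracks, which is less than the stated bound.
\end{proof}

Since $L$ is larger than $\sqrt n$, we cannot expect tracks of length $L$ to be embedded. Instead we bound their number of \emph{repeats}, that is, times $q$ such that $\gamma(q)=\gamma(p)$ for some $p<q$.

Given a loop $(y,p,q)$ on a track $\gamma$, call a time $i\in[p,q]$ \emph{simple} if $\gamma$ visits $\gamma(i)$ only once during $[p,q]$. In that case $p<i<q$ and the $i$th step is single. Indeed, the only other step of the loop meeting $\gamma(i)$ is the next one, which uses a different edge because the word is reduced. Call a loop \emph{thin} if it is not short and all but at most $4T$ of its times are simple.

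\begin{lemma}\label{lem:thin}
A track with at least $2T$ repeats and no short loop contains at least $2T$ thin loops.
\end{lemma}
\begin{proof}
Take the initial segment of the track ending at its $2T$th repeat. Each of its repeats is the final time of a loop within the segment. A vertex visited $m\geq 2$ times by the segment contributes $m-1\geq m/2$ repeats. Therefore at most $4T$ times of the segment are spent at vertices that it visits more than once, and all of these loops are thin.
\end{proof}

\section{Popular and rare subwords}\label{sec:rare}
Let $w$ be a word of length $L$, with prefixes $g_j:=w_1\cdots w_j$. The words \emph{read from} the time $j$ are the reduced forms of $g_j^{-1}g_{j'}$ for $j'\in[0,L]$. They are read \emph{forward} if $j'\geq j$ and \emph{backward} if $j'\leq j$.

\begin{definition}
A word of length $\lambda$ is \emph{popular} if it is read from at least $L/\lambda$ different times. A time $i\in[0,L-\lambda]$ is \emph{rare} if $w_{i+1}\cdots w_{i+\lambda}$ is not popular. A thin loop $(y,p,q)$ is \emph{poor} if $[p,q]$ contains at most $R$ rare times, and is \emph{rich} otherwise.
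\end{definition}

At most two words of length $\lambda$ are read from each time, so there are at most $2(L+1)\lambda/L\leq 3\lambda$ popular words. Consequently the label of a poor loop has a short description, which makes a union bound inexpensive.

\begin{proposition}\label{prop:poor}
With high probability, for every word $w$ of length $L$ at most $n/\log n$ tracks of $w$ contain $T$ or more poor loops.
\end{proposition}
\begin{proof}
Call a list consisting of the $2d$ letters and at most $3\lambda$ words of length $\lambda$ a \emph{dictionary}. Let $\mathcal{U}$ be the set of nonempty words of length at most $L$ that are concatenations of at most $3R$ entries from a single dictionary. This set depends on neither $w$ nor $\sigma$, and:
\[\log|\mathcal{U}|\cleq\lambda^2+R\log n\cleq\frac{\sqrt n}{\log^{13}n}\]
Apply Lemma~\ref{lem:greedy} to each $u\in\mathcal{U}$, with:
\[\eta:=\frac{1}{\log^5n}\qquad M:=\frac{n}{\log^6n}\qquad m:=\frac{T}{\log^5n}\qquad k:=\left\lfloor\frac{\sqrt n}{\log^{12}n}\right\rfloor\]
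The hypothesis holds because $kL\leq\eta M/2$, and the resulting probability is at most $(n^{-1/4+o(1)})^k\leq e^{-k}$. A thin loop has at least $S-4T\geq 2\eta L$ single steps. Since $\log|\mathcal{U}|=o(k)$, with high probability every $u\in\mathcal{U}$ has fewer than $M$ tracks containing $m$ or more thin loops. Assume this holds, and let $|w|=L$.

There are at most $\log^5n$ multiples of $S$ in $[0,L]$. For each such multiple $z$, let $I_z$ be the union of all subintervals of $[0,L]$ that contain $z$ and contain at most $R$ rare times. This is an interval with at most $2R$ rare times. Let $u_z$ be the corresponding subword of $w$.

Cut $u_z$ into factors from left to right. If the next $\lambda$ letters of $u_z$ form a popular word, take that word as the next factor, and otherwise take one letter. There are at most $L/\lambda$ popular factors. A one-letter factor begins at a rare time or within the last $\lambda$ letters. Thus there are at most $L/\lambda+2R+\lambda\leq 3R$ factors, and $u_z\in\mathcal{U}$.

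The time interval of a poor loop has length greater than $S$, so it contains some $z$, and then it lies in $I_z$. Hence a track with $T$ poor loops has at least $m$ of them within a single $I_z$. There are at most $M\log^5n=n/\log n$ such tracks.
\end{proof}

For rich loops the union bound must run over all words of length $L$. We will need fresh sequences of length about $(n/L)\log n$, which cover nearly the whole graph and are out of reach of Lemma~\ref{lem:greedy}. To find them we first show that tracks seldom overlap much at rare times. For tracks $\gamma$ and $\gamma'$ of $w$, let $N(\gamma,\gamma')$ be the number of rare times $i$ such that $\gamma(i)$ lies on $\gamma'$.

\begin{lemma}\label{lem:overlap}
If $\sigma$ satisfies the conclusion of Proposition~\ref{prop:short}, then for every word $w$ of length $L$:
\[\sum_{\gamma,\gamma'}N(\gamma,\gamma')^2\cleq\frac{nL^3}{\lambda}\]
The sum is over all ordered pairs of tracks of $w$, including pairs with $\gamma=\gamma'$.
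\end{lemma}
\begin{proof}
A \emph{meeting} is a quadruple $(\gamma,i,\gamma',j)$ such that $i$ is rare and $\gamma(i)=\gamma'(j)$. It is determined by $i$, $j$, and the vertex $v:=\gamma(i)$, so there are at most $n(L+1)^2$ meetings.

Let $h:=\lceil n^{2/5}\rceil$. Let $Y_{ij}\subset F_d$ consist of the words of length at most $h$ that are read forward from $i$, or in either direction from $j$. Call the meeting \emph{transverse} if:
\begin{enumerate}
\item[(a)] The word $w_{i+1}\cdots w_{i+\lambda}$ is not read from $j$.
\item[(b)] The map $g\mapsto v.g$ is injective on $Y_{ij}$.
\end{enumerate}

Since $i$ is rare, (a) fails for at most $n(L+1)L/\lambda$ meetings. For (b), note that $Y_{ij}$ is the union of three geodesics from the identity in the Cayley tree of $F_d$, so it is a subtree with at most four leaves. Any two of its elements lie on one of the at most six geodesics between leaves, and these have length at most $2h\leq S$. If distinct elements $g$ and $g'$ on the geodesic from $f$ to $f'$ satisfy $v.g=v.g'$, then the track of the reduced form of $f^{-1}f'$ starting at $v.f$ contains a short loop. Thus, for fixed $i$ and $j$, Proposition~\ref{prop:short} shows that the number of vertices $v$ for which (b) fails is $\cleq h\sqrt n\cleq n/\lambda$. In total, the number of meetings that are not transverse is $\cleq nL^2/\lambda$.

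Now suppose that $(\gamma,i,\gamma',j)$ is transverse, and that $\gamma(i')=\gamma'(j')$ with $i\leq i'\leq i+h$ and $|j'-j|\leq h$. Then $v.g_i^{-1}g_{i'}=v.g_j^{-1}g_{j'}$. Condition (b) gives $g_i^{-1}g_{i'}=g_j^{-1}g_{j'}$, and then (a) gives $i'-i<\lambda$. Consequently, for fixed $\gamma$ and $\gamma'$, the transverse meetings with $(i,j)$ in a given square of side $h$ involve at most $\lambda$ values of $i$.

Write $N=N_1+N_2$, where $N_1(\gamma,\gamma')$ counts the times $i$ that occur in some transverse meeting $(\gamma,i,\gamma',j)$. Covering $[0,L]^2$ by squares of side $h$ gives $N_1\cleq\lambda L^2/h^2\cleq L/\lambda$. Counting all meetings gives $\sum N_1\cleq nL^2$. On the other hand, $N_2\leq L$, and counting the meetings that are not transverse gives $\sum N_2\cleq nL^2/\lambda$. The lemma follows from $N^2\leq 2N_1^2+2N_2^2$.
\end{proof}

\begin{proposition}\label{prop:rich}
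Let $\eta:=n^{-1/50}$ and $k:=\lfloor n\log n/(1600L)\rfloor$. Suppose that $\sigma$ satisfies the conclusion of Proposition~\ref{prop:short}, that $|w|=L$, and that at least $n/3$ tracks of $w$ each contain $T$ or more rich loops. Then $\Phi(w,k,\eta)\geq(nT/20)^k$.
\end{proposition}
\begin{proof}
The tuple $\sigma$ is fixed in this proof, and all probabilities refer to the following sampling procedure. Let $\mathcal{B}$ be the set of tracks in the hypothesis, and let $M:=|\mathcal{B}|\geq n/3$. Select $T$ rich loops on each of these tracks. From the $MT$ selected loops, draw $\Lambda_1,\dots,\Lambda_{2k}$ uniformly and independently. Their tracks $\gamma_1,\dots,\gamma_{2k}$ are independent and uniform in $\mathcal{B}$.

Let $\pi_v$ be the proportion of tracks in $\mathcal{B}$ that pass through the vertex $v$, and let $\pi_{vv'}$ be the proportion that pass through both $v$ and $v'$. At most $L+1$ tracks pass through any vertex, so $\pi_{vv'}\leq\pi_v\leq\theta:=4L/n$. Our choice of $k$ gives:
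\begin{equation}\label{eq:uncovered}
e^{4k\theta}\leq n^{1/100}\qquad\text{and}\qquad(1-\pi_v)^{2k}\geq e^{-4k\theta}\geq n^{-1/100}
\end{equation}

Call an index $j$ \emph{successful} if $\Lambda_j$ has at least $\eta L$ single steps whose edges lie on none of $\gamma_1,\dots,\gamma_{j-1}$. We estimate the probability that this fails. Condition on $\Lambda_j$, and let $Q$ be the set of vertices that it visits at times that are both rare and simple. Then $|Q|\geq R-4T\geq R/2$. For $v\in Q$, let $\xi_v$ be the indicator of the event that $v$ lies on none of $\gamma_1,\dots,\gamma_{j-1}$. Define:
\[Z:=\sum_{v\in Q}\frac{\xi_v}{\E(\xi_v)}\]
Then $\E(Z)=|Q|$. If $Z\geq|Q|/2$, then \eqref{eq:uncovered} gives $\sum_v\xi_v\geq n^{-1/100}R/4\geq\eta L$. The steps of $\Lambda_j$ arriving at the vertices with $\xi_v=1$ are single, and their edges lie on no earlier track, so $j$ is successful.

For all $v,v'\in Q$, including $v=v'$, we have:
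\[\frac{\E(\xi_v\xi_{v'})}{\E(\xi_v)\E(\xi_{v'})}=\left(\frac{1-\pi_v-\pi_{v'}+\pi_{vv'}}{(1-\pi_v)(1-\pi_{v'})}\right)^{j-1}\leq e^{4k\pi_{vv'}}\leq 1+\frac{\pi_{vv'}}{\theta}\,n^{1/100}\]
The first inequality holds because the fraction in parentheses is at most $1+2\pi_{vv'}$. The second follows from convexity of $x\mapsto e^{4kx}$ on $[0,\theta]$ and \eqref{eq:uncovered}. Therefore:
\[\var(Z)\leq\frac{n^{1/100}}{\theta}\sum_{v,v'\in Q}\pi_{vv'}\leq\frac{n^{1/100}}{\theta M}\sum_{\gamma'\in\mathcal{B}}N(\gamma_j,\gamma')^2\]
Apply Chebyshev's inequality, average over $\Lambda_j$, and use Lemma~\ref{lem:overlap}:
\[\Prob(j\text{ is not successful})\cleq\frac{n^{1/100}}{R^2\theta M^2}\cdot\frac{nL^3}{\lambda}\cleq\frac{n^{1/100}L^2}{R^2\lambda}=n^{-9/100+o(1)}\]
By Markov's inequality, the probability that fewer than $k$ of the $2k$ indices are successful is also at most $n^{-9/100+o(1)}$.

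Let $U$ be the number of vertices on none of $\gamma_1,\dots,\gamma_{2k}$. By \eqref{eq:uncovered} we have $\E(U)\geq n^{99/100}$. Since $U\leq n$, it follows that $\Prob(U\geq\eta n)\geq n^{-1/100}-\eta$. Thus, with probability at least $n^{-1/50}$, we have both $U\geq\eta n$ and at least $k$ successful indices. When this happens, any $k$ successful indices give an $\eta$--fresh subsequence.

There are at most $4^k$ sets of $k$ indices. The subsequence indexed by any one of them is uniformly distributed among $(MT)^k$ sequences of loops. Hence:
\[\Phi(w,k,\eta)\geq n^{-1/50}\left(\frac{MT}{4}\right)^k\geq\left(\frac{nT}{20}\right)^k\qedhere\]
\end{proof}

\section{Proof of the main theorem}\label{sec:main}
First let $\sigma$ be uniformly distributed in $\sym(n)^d$.

A relation between $\sigma_1$ and $\sigma_2$ is a relation of $\sigma$, so Theorem~\ref{thm:upper} gives $\girth(\sigma)\leq 452\,nX(\sigma_1)^3$. Since $X^3\leq 6e^X$, Lemma~\ref{lem:moment} proves part (1). It also gives a tail estimate, valid for all $t>0$:
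\[\Prob\bigl(\girth(\sigma)>452\,t^3n\bigr)\leq e^{7-t}\]

For part (2), take $\eta$ and $k$ as in Proposition~\ref{prop:rich}. For a fixed word $w$ of length $L$, Lemma~\ref{lem:first_moment} and Markov's inequality give:
\[\Prob\left(\Phi(w,k,\eta)\geq\left(\frac{nT}{20}\right)^k\right)\leq\left(\frac{20L^2}{\eta^2nT}\right)^k=\left(n^{-21/100+o(1)}\right)^k\leq n^{-k/5}\]
There are at most $(2d)^L$ such words. The definition of $L$ implies that $n\log^2n\geq 10^4L^2\log(2d)$, so:
\[\frac{k\log n}{5}=(1+o(1))\frac{n\log^2n}{8000L}\geq\left(\frac54+o(1)\right)L\log(2d)\]
Thus, with high probability, $\Phi(w,k,\eta)<(nT/20)^k$ for every word $w$ of length $L$. Assume this holds, together with the conclusions of Propositions~\ref{prop:short} and~\ref{prop:poor}.

Let $|w|=L$. By Lemma~\ref{lem:thin}, a track of $w$ with at least $2T$ repeats contains a short loop, or $T$ poor loops, or $T$ rich loops. Propositions~\ref{prop:short} and~\ref{prop:poor} show that each of the first two alternatives occurs for at most $n/\log n$ tracks. Proposition~\ref{prop:rich} shows that the third occurs for fewer than $n/3$ tracks. We conclude:
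\begin{equation}\label{eq:embedded}
\parbox{0.8\linewidth}{For every word of length $L$, fewer than $n/2$ of its tracks have $2T$ or more repeats.}
\end{equation}

Let $u$ be a nontrivial cyclically reduced word with $|u|\leq L-2T$, and let $w$ be the prefix of length $L$ of $uuu\cdots$. If $u$ fixes $x$, then the track of $w$ from $x$ visits at most $|u|$ vertices, so it has at least $L+1-|u|>2T$ repeats. By \eqref{eq:embedded}, the word $u$ fixes fewer than $n/2$ points. Every nontrivial word is conjugate to a cyclically reduced word that is no longer. Hence every nontrivial word of length at most $L-2T$ moves more than half of the points, and:
\[\girth(\sigma)>L-2T\geq\frac{\sqrt n\,\log n}{200\sqrt{\log(2d)}}\]

Finally, for $n\geq 2$ the uniform distribution on $\alt(n)^d$ is obtained from that on $\sym(n)^d$ by conditioning on an event of probability $2^{-d}$. This preserves statements that hold with high probability, so part (2) carries over. Conditioning $\sigma_1$ to be even at most doubles $\E(X(\sigma_1)^3)$, so part (1) carries over too. \qed

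\section{Further remarks}\label{sec:further}
We record two consequences of the upper bound, and then two questions that remain open.

\begin{corollary}\label{cor:dg}
Let $\sigma$ be as in the Main Theorem, and let $\omega(n)\to\infty$. With high probability:
\[\frac{\diam(\cay(\langle\sigma\rangle,\sigma))}{\girth(\sigma)}\geq\frac{\log n}{\omega(n)}\]
\end{corollary}
\begin{proof}
By Dixon's theorem \cite{Dix}, with high probability $\langle\sigma\rangle$ contains $\alt(n)$. The diameter is then at least $\log(n!/2)/\log(2d+1)\cgeq n\log n$. Part (1) of the Main Theorem and Markov's inequality give $\girth(\sigma)\leq n\sqrt{\omega(n)}$ with high probability.
\end{proof}

Given a simplicial graph whose edges are properly colored, each color defines the involution that exchanges the ends of every edge of that color. These involutions generate the \emph{Biggs group} of the graph. For a ball in a regular tree, the girth bound $2n$ of \cite[Corollary~3.9]{Cas} is proved using the symmetry of the ball. A linear bound holds without any symmetry.

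\begin{proposition}\label{prop:biggs}
Let $\Gamma$ be a connected simplicial graph with $n$ vertices and $n-1+\beta$ edges, properly colored with $C\geq 3$ colors. The Cayley graph of its Biggs group, with respect to the colors, has girth at most $904\,C(2\beta+2)^{9/4}n$.

In particular, if $C$ and $\beta$ are bounded, $n\to\infty$, and the Biggs groups contain $\alt(n)$, then the diameter-to-girth ratio tends to infinity.
\end{proposition}
\begin{proof}
Let $c_1,\dots,c_C$ be the colors. The permutation $a:=c_1\cdots c_C$ is a product of transpositions, one for each edge of $\Gamma$. The transpositions belonging to a spanning tree multiply, in any order, to an $n$--cycle \cite{Den}. Inserting one more transposition anywhere in a product changes the number of cycles by one. Thus $a$ has at most $\beta+1$ cycles, and $a^2$ has at most $2\beta+2$.

In the free product of the groups $\langle c_i\rangle$, the elements of even length form a free group. It contains $a^2$ and $b:=c_1c_2$. These do not commute, since the reduced words $a^2b$ and $ba^2$ have different third letters, so they freely generate a subgroup. Theorem~\ref{thm:upper} gives a nontrivial word in $a^2$ and $b$, of length at most $452(2\beta+2)^{9/4}n$, that acts trivially on the vertices. Rewriting it in the colors multiplies its length by at most $2C$. The last statement follows from the same diameter estimate as in Corollary~\ref{cor:dg}.
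\end{proof}

\begin{question}
Does the girth of a random Cayley graph of $\sym(n)$ have order $n$?
\end{question}
We expect that it does, but our bounds leave a gap of about $\sqrt n$. The sampling in Proposition~\ref{prop:rich} needs vertices that no earlier track has visited. These are expected to run out after a constant multiple of $(n/L)\log n$ tracks, so passing $\sqrt n\log n$ seems to require a different method.

\begin{question}
Do the symmetric groups have any generating sets of bounded size with logarithmic girth?
\end{question}
The Main Theorem shows that such generating sets would have to be exceptional. By Theorem~\ref{thm:upper}, the number of cycles of each generator would be at least a constant times $(\log n)^{4/9}$.

\begin{thebibliography}{99}

\bibitem{AB}
G.~Arzhantseva and A.~Biswas, \emph{Logarithmic girth expander graphs of $SL_n(\mathbb{F}_p)$}, J. Algebraic Combin. \textbf{56} (2022), 691--723.

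\bibitem{BH}
L.~Babai and T.~P. Hayes, \emph{Near-independence of permutations and an almost sure polynomial bound on the diameter of the symmetric group}, Proc. 16th ACM-SIAM Symposium on Discrete Algorithms, 2005, 1057--1066.

\bibitem{BMM}
A.~Beker, L.~Mili\'cevi\'c, and R.~Mrazovi\'c, \emph{A note on the shortest law for the symmetric group}, arXiv:2607.08557.

\bibitem{Big98}
N.~Biggs, \emph{Constructions for cubic graphs with large girth}, Electron. J. Combin. \textbf{5} (1998), Article A1.

\bibitem{BS}
A.~Broder and E.~Shamir, \emph{On the second eigenvalue of random regular graphs}, Proc. 28th IEEE Symposium on Foundations of Computer Science, 1987, 286--294.

\bibitem{Bus}
N.~V. Buskin, \emph{Economical separability in free groups}, Sib. Math. J. \textbf{50} (2009), 603--608.

\bibitem{Cas}
C.~H. Cashen, \emph{Biggs tree groups}, to appear in Ars Math. Contemp., arXiv:2511.13292.

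\bibitem{Den}
J.~D\'enes, \emph{The representation of a permutation as the product of a minimal number of transpositions, and its connection with the theory of graphs}, Publ. Math. Inst. Hungar. Acad. Sci. \textbf{4} (1959), 63--71.

\bibitem{Dix}
J.~D. Dixon, \emph{The probability of generating the symmetric group}, Math. Z. \textbf{110} (1969), 199--205.

\bibitem{Ebe}
S.~Eberhard, \emph{The trivial lower bound for the girth of $S_n$}, arXiv:1706.09972.

\bibitem{GHSSV}
A.~Gamburd, S.~Hoory, M.~Shahshahani, A.~Shalev, and B.~Vir\'ag, \emph{On the girth of random Cayley graphs}, Random Structures Algorithms \textbf{35} (2009), 100--117.

\bibitem{KT}
G.~Kozma and A.~Thom, \emph{Divisibility and laws in finite simple groups}, Math. Ann. \textbf{364} (2016), 79--95.

\bibitem{LS}
M.~W. Liebeck and A.~Shalev, \emph{Girth, words and diameter}, Bull. Lond. Math. Soc. \textbf{51} (2019), 539--546.

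\end{thebibliography}
\end{document}
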